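\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sym}{\mathsf{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Analytic torsion of vector bundles]{A Short Proof of the Dai--Liu Formula for the Analytic Torsion of Vector Bundles}
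\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Euclidean vector bundle over a closed manifold $M$ of odd dimension. When the rank is even, a theorem of Dai and Liu identifies the Quillen metric of the Witten Laplacian on $E$ with the Quillen metric of $M$. We give a short self-contained proof, valid in every rank. Conjugation by an exponential of the curvature splits off the de Rham complex of $M$ as an orthogonal summand, and the torsion of the other summand is trivial by parity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic torsion is a spectral invariant of the de Rham complex. It goes back to D.~B.~Ray and I.~M.~Singer \cite{RS}, and it agrees with Reidemeister torsion by the work of J.~Cheeger \cite{Che} and W.~M\"uller \cite{Mu}. On the total space of a fibration it is usually computed in the adiabatic limit, where the base is stretched to infinite size. For compact fibers see A.~Berthomieu and J.-M.~Bismut \cite{BB} in the holomorphic case, and X.~Dai and R.~B.~Melrose \cite{DM} in the real case. X.~Dai and D.~Liu \cite{DL} recently treated vector bundles, whose fibers are not compact. Our purpose is to give a simpler proof of their formula.

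Consider a complex of differential forms with differential $d$, and suppose that $D=d+d^*$ has discrete spectrum. Let $N$ be the degree operator and $\Tr_s=\Tr((-1)^N\,\cdot\,)$. Let $\underline D^{-2s}$ be $(D^2)^{-s}$ on $(\ker D)^\perp$ and zero on $\ker D$.

\begin{definition}\label{def:torsion}
If $\zeta(s)=\Tr_s(N\underline D^{-2s})$ continues analytically to $s=0$, the analytic torsion $T$ is given by $\log T=-\frac12\zeta'(0)$. The Quillen metric on the line $\bigotimes_q(\det H^q)^{(-1)^q}$ is $\norm{\cdot}=T\abs{\cdot}$, where $\abs{\cdot}$ is induced by the $L^2$-norm of harmonic forms.
\end{definition}

Let $(M^n,g_M)$ be a closed Riemannian manifold, and let $\pi:E\to M$ be a Euclidean vector bundle of rank $k\ge0$ with a metric connection. The connection splits $TE$, and we give $E$ the metric $g_E=\pi^*g_M+g_Y$, where $g_Y$ is the flat metric of the fibers. Fix any $\tau>0$ and put
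\[
h(x,y)=\tfrac12\abs y^2,\qquad d_{\tau h}=d+\tau\,dh\wedge,\qquad J\alpha=c_\tau e^{-\tau h}\pi^*\alpha .
\]
Here $\alpha$ is a form on $M$, and $c_\tau>0$ is the constant that makes $J$ an $L^2$-isometry. Note that $d_{\tau h}J=Jd_M$. The following two statements of \cite{DL} give a meaning to the formula. We prove them along the way.

\begin{theorem}\label{thm:cohom}
The map $J$ induces an isomorphism $H^*(M)\cong H^*_{(2)}(E,d_{\tau h})$.
\end{theorem}

\begin{theorem}\label{thm:zeta}
The zeta function of $d_{\tau h}$ extends meromorphically to $\C$ and is regular at $0$. It therefore defines a torsion $T_{\tau h}(E)$.
\end{theorem}

We identify the two determinant lines through $J$. Let $\abs{\cdot}$ be the norm given by the harmonic forms of $d_{\tau h}$. The norm ${}_\infty\abs{\cdot}$ of \cite{DL} is induced by the first page $J\Omega^*(M)$ of the Leray spectral sequence. Since $J$ is isometric, it is the norm given by the harmonic forms of $M$. For even $k$, the next result is the main theorem of \cite{DL}.

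\begin{theorem}\label{thm:main}
Let $n$ be odd. For every rank $k$ and every $\tau>0$,
\[
\log T_{\tau h}(E)-\log\frac{{}_\infty\abs{\cdot}}{\abs{\cdot}}=\log T(M).
\]
Equivalently, the Quillen metrics satisfy $\norm{\cdot}_{E,\tau h}=\norm{\cdot}_M$.
\end{theorem}

The proof in \cite{DL} integrates a closed $1$-form around a degenerating rectangle, as in \cite{BB}. To control the four sides it uses a spectral sequence analysis of small eigenvalues, large time resolvent estimates, three Getzler rescalings, and weighted estimates of Bismut--Lebeau type. We need none of these. Our argument has two steps.

First, let $B=\frac1{4\tau}\sum R_{ab}\,\iota_a\iota_b$, where $R$ is the curvature of $E$ and the $\iota_a$ are the vertical contractions. Then $e^{-B}d_{\tau h}e^B$ is \emph{exactly} the orthogonal sum of $d_M$ and an acyclic complex with a spectral gap. For odd $n$ the conjugation preserves the Quillen metric. Second, the logarithm of the torsion of the acyclic summand does not depend on the adiabatic parameter $\epsilon$. It also has an asymptotic expansion in odd powers of $\epsilon$, so it is zero.

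Both steps, and Theorem \ref{thm:zeta} as well, rest on one trace expansion, which we prove directly. We do not quote the expansion of X.~Dai and J.~Yan \cite{DY}, because it assumes bounded geometry. By O'Neill's formula, the curvature of $g_E$ grows like $\abs y^2$ unless $R=0$.

Several of the ideas have precedents. The closest is the work of R.~Mickler \cite{Mi}, who splits a flat superconnection of finite rank into a harmonic and a contractible part by a gauge transformation, and removes the second part by a Hodge star symmetry. That transformation uses the fiberwise Green operator and would be nonlocal on $E$. By contrast, $e^B$ is a bundle map, of the same shape as the curvature factor in the Thom form of Mathai and Quillen \cite{MQ}. Invariance under conjugation is the variation argument of \cite{RS}; see also \cite{MW}. Finding a torsion from the parity of an expansion in a parameter is a method of Burghelea, Friedlander and Kappeler \cite{BFK} and Braverman \cite{Br}. Our proof of the expansion combines the wave equation method of \cite{CGT} with a rescaling that is smooth in its parameter, as in \cite{DLM}. Versions of Theorem \ref{thm:cohom} appear already in \cite{Bi,BF}.

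Section \ref{sec:prel} introduces the conjugation and the basic estimate. Section \ref{sec:zeta} states the trace expansion and deduces Theorem \ref{thm:zeta}. The two steps above occupy Sections \ref{sec:inter} and \ref{sec:main}. The expansion is proved in Section \ref{sec:exp}.

\section{Preliminaries}\label{sec:prel}

We complexify forms and sum over repeated indices. Norms and adjoints refer to $g_E$. Constants may depend on $\tau$. The case $k=0$, where $E=M$, is allowed throughout.

\subsection{The Witten differential of a vector bundle}
A local orthonormal frame of $E$ gives fiber coordinates $y_a$, a skew connection matrix $\omega_{ab}$, and curvature $2$-forms $R_{ab}$. The forms $\theta^a=dy_a+\omega_{ab}y_b$ are an orthonormal vertical coframe. They identify $\Lambda T^*E$ with $\pi^*V$, where $V=\Lambda(T^*M\oplus E^*)$. Write $N=N_M+N_Y$ for the horizontal and vertical degrees. Forms act by exterior multiplication, and $\iota_a$ is the adjoint of $\theta^a$. Put
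\[
A_a=\partial_{y_a}+\tau y_a,\qquad\text{so that}\qquad [A_a,A_b^*]=2\tau\delta_{ab},\quad A_a+A_a^*=2\tau y_a .
\]
Since $dh=y_a\theta^a$ and $d\theta^a=R_{ab}y_b-\omega_{ab}\wedge\theta^b$, we have
\begin{equation}\label{eq:d}
\begin{gathered}
d_{\tau h}=d_Y+d_H+R_{ab}\,y_b\,\iota_a,\\
d_Y=\theta^aA_a,\qquad d_H=d_M-\omega_{ab}(y_b\partial_{y_a}+\theta^b\iota_a).
\end{gathered}
\end{equation}
The three terms of $d_{\tau h}$ are globally defined and raise $N_M$ by $0$, $1$ and $2$. Invariantly, $d_H=e^j\nabla_{e_j}$ and $d_H^*=-\iota_{e_j}\nabla_{e_j}$, where $e_j$ is a horizontal orthonormal frame and $\nabla$ is the pullback connection on $\pi^*V$.

The square of $D_Y=d_Y+d_Y^*$ is the fiberwise harmonic oscillator
\begin{equation}\label{eq:osc}
D_Y^2=A_a^*A_a+2\tau N_Y=-\textstyle\sum_a\partial_{y_a}^2+\tau^2\abs y^2-k\tau+2\tau N_Y .
\end{equation}
Its kernel is $\cH_0=JL^2(M,\Lambda T^*M)$, and $D_Y^2\ge2\tau$ on $\cH_+=\cH_0^\perp$.

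\subsection{Conjugation by the curvature}
The operator $B=\frac1{4\tau}R_{ab}\,\iota_a\iota_b$ is pulled back from an endomorphism of $V$ of degree zero. In particular it is bounded. For $0<\epsilon\le1$ and $0\le u\le1$ set
\[
G=\epsilon^{N_M}e^{-uB},\qquad d_{\epsilon,u}=G\,d_{\tau h}\,G^{-1},\qquad D_{\epsilon,u}=d_{\epsilon,u}+d_{\epsilon,u}^* .
\]
Thus $d_{1,0}=d_{\tau h}$, and $D_{\epsilon,0}^2$ is unitarily equivalent to the Witten Laplacian of the adiabatic metric $\epsilon^{-2}\pi^*g_M+g_Y$.

\begin{lemma}\label{lem:alg}
We have
\begin{gather}
d_{\epsilon,u}=d_Y+\epsilon\,d_H+\epsilon^2R_{ab}\Big(y_b-\frac u{2\tau}A_b\Big)\iota_a,\label{eq:du}\\
d_{\epsilon,u}d_Y^*+d_Y^*d_{\epsilon,u}=D_Y^2+4\tau\epsilon^2(1-u)B.\label{eq:homotopy}
\end{gather}
\end{lemma}

\begin{proof}
Compute over a point of $M$, in a frame for which $\omega$ vanishes at that point. From $[B,\theta^b]=\frac1{2\tau}R_{ab}\iota_a$, which commutes with $B$, we get
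\begin{equation}\label{eq:theta}
e^{-uB}\theta^be^{uB}=\theta^b-\frac u{2\tau}R_{ab}\iota_a .
\end{equation}
Moreover $B$ commutes with $A_b$ and with $R_{ab}y_b\iota_a$, and it commutes with $d_H$ by the Bianchi identity. This proves \eqref{eq:du}.

Next, $d_Y^*=A_c^*\iota_c$ anticommutes with $d_H$. Its anticommutator with the last term of \eqref{eq:du} is
\[
\epsilon^2R_{ab}\Big[y_b-\frac u{2\tau}A_b,\,A_c^*\Big]\iota_a\iota_c=\epsilon^2(1-u)R_{ab}\,\iota_a\iota_b .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:basic}
The operator $D=D_{\epsilon,u}$ is elliptic and essentially self-adjoint on $C_c^\infty$. Its domain does not depend on $(\epsilon,u)$, and its resolvent is compact. On this domain, with $C$ independent of $(\epsilon,u)$,
\begin{gather}
\norm{D_Y\phi}^2\le\norm{D\phi}^2+C(1-u)\norm\phi^2,\label{eq:basic}\\
\norm{\,\abs y\phi}+\norm{\partial_y\phi}\le C(\norm{D\phi}+\norm\phi).\label{eq:y}
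\end{gather}
\end{proposition}

\begin{proof}
The symbol of $d_{\epsilon,u}$ is conjugate to that of $d$, so $D$ is elliptic. A smooth function $\mu$ of $\abs y^2$ commutes with $d_H$, so \eqref{eq:du} gives the pointwise bound
\begin{equation}\label{eq:comm}
\abs{[D,\mu]}\le C\abs{\partial_y\mu}.
\end{equation}
If $\phi$ and $D\phi$ lie in $L^2$, then $\phi\in H^1_{\rm loc}$. By \eqref{eq:comm}, its truncations $\chi(\abs y/L)\phi$ by a cutoff function $\chi$ converge to $\phi$ in the graph norm as $L\to\infty$. Hence $D$ is essentially self-adjoint, and it suffices to prove the estimates on $C_c^\infty$.

Both $d_{\epsilon,u}$ and $d_Y$ have square zero. So \eqref{eq:homotopy} and the Cauchy--Schwarz inequality give
\[
\begin{split}
\norm{D_Y\phi}^2-C(1-u)\norm\phi^2
&\le\abs{\inner{d_Y^*\phi,d_{\epsilon,u}^*\phi}+\inner{d_{\epsilon,u}\phi,d_Y\phi}}\\
&\le\norm{D_Y\phi}\,\norm{D\phi}.
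\end{split}
\]
This implies \eqref{eq:basic}, and \eqref{eq:y} then follows from \eqref{eq:osc}. By \eqref{eq:du} and \eqref{eq:y}, the graph norm of each $D_{\epsilon,u}$ is equivalent to the fixed norm
\[
\norm\phi+\norm{\,\abs y\phi}+\norm{\partial_y\phi}+\norm{(d_H+d_H^*)\phi}.
\]
Compactness follows from Rellich's lemma and the bound on $\norm{\,\abs y\phi}$.
\end{proof}

The sum of the maximal extension of $d_{\epsilon,u}$ and its Hilbert space adjoint is a self-adjoint extension of $D_{\epsilon,u}|_{C_c^\infty}$, hence equals $D_{\epsilon,u}$. The Hodge decomposition therefore holds, and $\ker D_{\epsilon,u}$ represents the $L^2$-cohomology of $d_{\epsilon,u}$. We identify this cohomology with $H^*_{(2)}(E,d_{\tau h})$ through the bounded isomorphism $G$. In particular, the orthogonal projection $P$ onto $\ker D_{\epsilon,u}$ has constant rank.

\section{Trace expansion and the torsion zeta function}\label{sec:zeta}

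Call $Q$ \emph{admissible} if it is the pullback of a smooth endomorphism of $V$ that commutes with $(-1)^{N_M}$. The operators $N$, $N_M$, $B$ and $B^*$ are admissible. The notation $O(x^\infty)$ means $O(x^j)$ for every $j$.

\begin{theorem}\label{thm:exp}
The following hold uniformly for $\sigma,\epsilon\in(0,1]$ and $u\in[0,1]$.
\begin{enumerate}
\item For $l$ large, $\Tr(1+D_{\epsilon,u}^2)^{-l}\le C\epsilon^{-n}$.
\item If $f$ is an even Schwartz function and $Q$ is admissible, then
\begin{equation}\label{eq:exp}
\Tr_s\big(Qf(\sigma D_{\epsilon,u})\big)=\epsilon^{-n}\sigma^{-n-2k}\,\Phi(\sigma,\epsilon,u)+O\big((\sigma\epsilon)^\infty\big),
\end{equation}
where $\Phi$ is smooth on $[-1,1]^2\times[0,1]$, even in $\sigma$, and even in $\epsilon$.
\end{enumerate}
\end{theorem}

The proof uses only Section \ref{sec:prel} and is given in Section \ref{sec:exp}.

\begin{corollary}\label{cor:zeta}
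For admissible $Q$, the function $Z_Q(s)=\Tr_s(Q\underline D_{\epsilon,u}^{-2s})$ extends meromorphically to $\C$, locally uniformly in $(\epsilon,u)$, and is regular at $0$. If $n$ is odd, then $Z_Q(0)=-\Tr_s(QP)$.
\end{corollary}

\begin{proof}
For $\Re s$ large,
\begin{equation}\label{eq:mellin}
Z_Q(s)=\frac2{\Gamma(s)}\int_0^\infty\sigma^{2s-1}\Big[\Tr_s\big(Qe^{-\sigma^2D_{\epsilon,u}^2}\big)-\Tr_s(QP)\Big]\,d\sigma .
\end{equation}
The eigenvalues are continuous in $(\epsilon,u)$ and $P$ has constant rank, so the nonzero ones stay locally away from $0$. Together with Theorem \ref{thm:exp}(1), this shows that the integral over $[1,\infty)$ is entire, with locally uniform bounds. On $(0,1]$ insert \eqref{eq:exp} and expand $\Phi$ in $\sigma$ by Taylor's formula. This continues the integral with at most simple poles, and $1/\Gamma$ vanishes at $0$. If $n$ is odd, \eqref{eq:exp} produces only odd powers of $\sigma$, so the only pole of the integral at $0$ is the term $-\Tr_s(QP)/2s$.
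\end{proof}

Taking $Q=N$ and $u=0$ proves Theorem \ref{thm:zeta}, for every adiabatic metric with $\epsilon\le1$. In the same way, each $d_{\epsilon,u}$ defines a torsion $T_{\epsilon,u}$ and a Quillen metric $\norm{\cdot}_{\epsilon,u}=T_{\epsilon,u}\abs{\cdot}_{\epsilon,u}$ on the determinant line of $H^*_{(2)}(E,d_{\tau h})$.

\section{Two intermediate results}\label{sec:inter}

\begin{theorem}\label{thm:inv}
If $n$ is odd, then $\norm{\cdot}_{\epsilon,u}$ does not depend on $(\epsilon,u)$.
\end{theorem}

\begin{proof}
Let $v$ be one of the two parameters, denote $\partial_v$ by a dot, and drop the subscripts. Then $\dot d=[Q,d]$, where $Q=\dot GG^{-1}$ is $N_M/\epsilon$ or $-\epsilon^2B$. Put $S=Q+Q^*$.

In each degree, the closed quadratic forms $\norm{D\phi}^2$ have a common domain and are polynomial in $v$. We apply analytic perturbation theory \cite[Ch.~VII, \S\S3--4]{Ka}. The eigenvalues of $D^2$ can be listed as analytic functions of $v$. The derivatives of those passing through a given eigenvalue add up to the trace of the differentiated form on its eigenspace.

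Choose an orthonormal basis of $(\ker D)^\perp$ consisting of pairs $\phi,\psi$, of degrees $q$ and $q+1$, with $d\phi=\lambda\psi$, $d^*\psi=\lambda\phi$ and $\lambda>0$. On both $\phi$ and $\psi$, the differentiated form takes the value
\[
2\lambda\Re\inner{\dot d\phi,\psi}
=2\lambda\Re\big(\inner{Qd\phi,\psi}-\inner{Q\phi,d^*\psi}\big)
=\lambda^2\big(\inner{S\psi,\psi}-\inner{S\phi,\phi}\big).
\]
The pair enters $\zeta$ with weight $(-1)^qq+(-1)^{q+1}(q+1)=(-1)^{q+1}$. Summing over the pairs and integrating in $v$, we get
\[
\zeta_{v_1}(s)-\zeta_{v_0}(s)=-s\int_{v_0}^{v_1}Z_S(s)\,dv\qquad(\Re s\gg0).
\]
The termwise operations are justified by Theorem \ref{thm:exp}(1) and the bound $\abs{\partial_v\lambda^2}\le C(1+\lambda^2)$, which holds because $\dot D$ is bounded relative to $D$. Corollary \ref{cor:zeta} now gives $\partial_v\log T=-\frac12\Tr_s(SP)$.

On the other hand, $P$ is smooth in $v$, since its rank is constant. If $\phi_v$ is the harmonic representative of a fixed class, then $G^{-1}\phi_v$ stays in one $d_{\tau h}$-cohomology class. Hence $\dot\phi_v-Q\phi_v$ is $d$-exact, and $\partial_v\norm{\phi_v}^2=\inner{S\phi_v,\phi_v}$. It follows that $\partial_v\log\abs{\cdot}=\frac12\Tr_s(SP)$, and the two variations cancel.
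\end{proof}

\begin{theorem}\label{thm:split}
For $u=1$, the complex is the orthogonal sum of its restrictions to $\cH_0$ and $\cH_+$. The isometry $J$ identifies the first summand with the complex $\epsilon\,d_M$ on $M$. On the second summand, $D_{\epsilon,1}^2\ge2\tau$.
\end{theorem}

\begin{proof}
By \eqref{eq:du},
\begin{align*}
d_{\epsilon,1}&=\epsilon\,d_H+\theta^aA_a+\frac{\epsilon^2}{2\tau}R_{ab}A_b^*\,\iota_a,\\
d_{\epsilon,1}^*&=\epsilon\,d_H^*+A_a^*\iota_a+\frac{\epsilon^2}{2\tau}\theta^aR_{ab}^*A_b .
\end{align*}
Since $A_aJ=\iota_aJ=0$, we get $d_{\epsilon,1}J=\epsilon Jd_M$ and $d_{\epsilon,1}^*J=\epsilon Jd_M^*$. Thus the graded subspace $\cH_0$ is spanned by eigenforms of $D_{\epsilon,1}$, and the complex splits as claimed. On $\cH_+$, \eqref{eq:basic} with $u=1$ gives $\norm{D_{\epsilon,1}\phi}^2\ge\norm{D_Y\phi}^2\ge2\tau\norm\phi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohom}]
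The summand $\cH_+$ is acyclic, so $J$ induces an isomorphism from $H^*(M)$ onto the cohomology of $d_{1,1}$. It remains to note that $e^BJ=J$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $n$ be odd. Let $D_+$ be the restriction of $D_{\epsilon,1}$ to $\cH_+$, and let $T_+(\epsilon)$ be the torsion of this acyclic summand.

\subsection{The torsion $T_+$ is constant}
We have $GJ=J\epsilon^{N_M}$. So Theorem \ref{thm:split} shows that $\norm{\cdot}_{\epsilon,1}$ is $T_+(\epsilon)$ times the corresponding metric for the bundle of rank zero. Applying Theorem \ref{thm:inv} to both bundles, we obtain
\begin{equation}\label{eq:ratio}
\norm{\cdot}_{E,\tau h}=T_+(\epsilon)\,\norm{\cdot}_M\qquad(0<\epsilon\le1).
\end{equation}
Hence $T_+$ is independent of $\epsilon$, and we must show that $\log T_+=0$.

\subsection{The parity argument}
Put $\nu=n+2k$, an odd number. Subtract \eqref{eq:exp} for the bundle of rank zero from \eqref{eq:exp} for $E$. For every even Schwartz function $f$ this gives
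\begin{equation}\label{eq:plus}
\Tr_s\big(Nf(\sigma D_+)\big)=\epsilon^{-n}\sigma^{-\nu}\Phi_f(\sigma,\epsilon)+O\big((\sigma\epsilon)^\infty\big),
\end{equation}
where $\Phi_f$ is smooth and even in each variable. By the Mellin formula, as in \eqref{eq:mellin}, $-\log T_+$ is the value at $s=0$ of the continuation of
\[
\int_0^\infty\sigma^{2s-1}\Tr_s\big(Ne^{-\sigma^2D_+^2}\big)\,d\sigma .
\]

For the integral over $(0,1]$, take $f(\lambda)=e^{-\lambda^2}$ and write
\[
\Phi_f(\sigma,\epsilon)=\sum_{0\le2j<\nu}a_j(\epsilon)\sigma^{2j}+\sigma^{\nu+1}a(\sigma,\epsilon),
\]
with $a_j$ and $a$ smooth and even in $\epsilon$. For the integral over $[1,\infty)$, choose an even Schwartz function $g$ with
\[
g(\lambda)=\int_1^\infty e^{-\sigma^2\lambda^2}\frac{d\sigma}\sigma\qquad\text{for }\lambda^2\ge2\tau .
\]
Since $D_+^2\ge2\tau$, this part equals $\Tr_s(Ng(D_+))$ at $s=0$. Applying \eqref{eq:plus} to $f$ and to $g$, we find
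\[
-\epsilon^n\log T_+=\sum_{0\le2j<\nu}\frac{a_j(\epsilon)}{2j-\nu}+\int_0^1a(\sigma,\epsilon)\,d\sigma+\Phi_g(1,\epsilon)+O(\epsilon^\infty).
\]
Up to $O(\epsilon^\infty)$, the right side is a smooth even function of $\epsilon$. Since $n$ is odd, its Taylor series has no term in $\epsilon^n$. Thus $\log T_+=0$, and \eqref{eq:ratio} proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We rescale $\sigma D_{\epsilon,u}$ around a point of $E$, so that it depends smoothly on the parameters even where $\sigma$ or $\epsilon$ vanishes. The parity of $\Phi$ will come from two symmetries of the rescaled operator. Write
\[
m=n+k,\qquad\hbar=\sigma\epsilon,\qquad p=(\sigma,\epsilon,u),\qquad \Pi=[-1,1]^2\times[0,1].
\]

\subsection{Localization and rescaling}
Fix $\rho\in(0,1]$ with $3\rho$ less than the injectivity radius of $M$. Let $x_0\in M$ and $z\in E_{x_0}$. Use normal coordinates $x$ at $x_0$, for $\abs x\le3\rho$, and trivialize $E$ and $V$ by radial parallel transport. Multiply sections by $(\det g_M)^{1/4}$, so that $L^2$-norms are computed with Lebesgue measure. Then
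\[
d_H=c^j(x)\big(\partial_{x_j}-\omega_{ab,j}(x)\,y_b\partial_{y_a}\big)+c^0(x),\qquad\omega_{ab,j}(0)=0,
\]
where $c^j=dx^j\wedge$ and $c^0$ are smooth matrices raising $N_M$ by one. Introduce variables $w=(X,Y)$ by
\[
x=\hbar X,\qquad y=z/\sigma+\sigma Y,\qquad\text{and put}\quad\hat y=\sigma y=z+\sigma^2Y .
\]
The map $\phi\mapsto\tilde\phi(w)=(\hbar^n\sigma^k)^{1/2}\phi(x,y)$ preserves $L^2$-norms. It turns $\sigma D_{\epsilon,u}$ into $\cD=\mathbf d+\mathbf d^*$, where
\begin{equation}\label{eq:rescaled}
\begin{split}
\mathbf d={}&\theta^a(\partial_{Y_a}+\tau\hat y_a)
+\epsilon^2R_{ab}(\hbar X)\Big(\hat y_b-\frac u{2\tau}(\partial_{Y_b}+\tau\hat y_b)\Big)\iota_a\\
&+c^j(\hbar X)\Big(\partial_{X_j}-\epsilon^2\,\frac{\omega_{ab,j}(\hbar X)}{\hbar}\,\hat y_b\partial_{Y_a}\Big)+\hbar\,c^0(\hbar X).
\end{split}
\end{equation}
Since $\omega(\hbar X)/\hbar=\int_0^1X\cdot(\partial_x\omega)(r\hbar X)\,dr$, this formula defines $\cD$ on $\{\abs{\hbar X}\le3\rho\}$ for \emph{all} $p\in\Pi$. From now on, all bounds are uniform in $p$ and $x_0$. Let $\sym(w,\xi)$ be the principal symbol of $\cD$.

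\begin{lemma}\label{lem:model}
\begin{enumerate}
\item Changing the signs of $\sigma,z,X,Y$ turns $\cD$ into $-\cD$. Changing the signs of $\epsilon,X$ turns $\cD$ into $(-1)^{N_M}\cD(-1)^{N_M}$.
\item The coefficients of $\cD$, and $\sym^{-1}$ for $\abs\xi=1$, are smooth in $(p,w)$. They and each of their derivatives are polynomially bounded in $(w,z)$.
\item $\abs{\sym(w,d\abs X)}\le c_0$ and $\abs{\sym(w,d\abs Y)}\le c_0(1+\abs X\abs z)$ for a constant $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sign change reverses every term of \eqref{eq:rescaled}, and the second reverses exactly its second line. This proves (1). The claim about the coefficients is also clear from \eqref{eq:rescaled}.

By \eqref{eq:theta}, the symbol of $\mathbf d$ at $\xi=(\xi',\xi'')$ is $\ii\,e^{-u\epsilon^2B}(\vartheta\wedge)e^{u\epsilon^2B}$, where
\[
\vartheta=\xi''_a\theta^a+\Big(\xi'_j-\epsilon^2\,\frac{\omega_{ab,j}(\hbar X)}{\hbar}\,\hat y_b\,\xi''_a\Big)dx^j .
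\]
Exterior multiplication by $\vartheta\ne0$ is exact, and $u\epsilon^2B$ ranges over a compact set. Hence $\abs\sym\le C\abs\vartheta$ and $\abs{\sym^{-1}}\le C\abs\vartheta^{-1}$. Since $\abs\xi\le C(1+\abs X\abs{\hat y})\abs\vartheta$, this proves (2). It also gives (3), because $\omega_{ab,j}\,\hat y_bY_a=\omega_{ab,j}\,z_bY_a$ by skew-symmetry.
\end{proof}

We need ellipticity in a form that keeps track of constants.

\begin{lemma}\label{lem:delta}
Let $w_0=(X_0,Y_0)$ satisfy $\abs{\hbar X_0}\le2\rho$. For $j\ge0$ and a multi-index $\beta$,
\begin{equation}\label{eq:delta}
\partial^\beta\delta_{w_0}\cdot\mathrm{Id}=\sum_{r=0}^{\abs\beta+j+m+1}\cD^r\varphi_r ,
\end{equation}
where the $\varphi_r$ are matrix-valued $C^j$ functions supported in $\{\abs{w-w_0}<\rho\}$. They are smooth in $p$, and the $C^j$-norm of each $\partial_p^\alpha\varphi_r$ is polynomially bounded in $(w_0,z)$. In particular, for smooth $\psi$,
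\begin{equation}\label{eq:sob}
\abs{\partial^\beta\psi(w_0)}\le C(1+\abs{w_0}+\abs z)^L\sum_{r\le\abs\beta+m+1}\norm{\cD^r\psi}_{L^2(\abs{w-w_0}<\rho)},
\end{equation}
with $C$ and $L$ depending on $\beta$.
\end{lemma}

\begin{proof}
Put $e_\xi=e^{\ii(w-w_0)\cdot\xi}$. Take a cutoff $\chi_0$ supported in $\{\abs w<\rho\}$ and equal to $1$ near $0$. Then $\partial^\beta\delta_{w_0}=\int e_\xi\,a\,d\xi$, with amplitude $a=(2\pi)^{-m}(\ii\xi)^\beta\chi_0(w-w_0)$. Include the integral over $\abs\xi\le1$ in $\varphi_0$. For $\abs\xi\ge1$, use the identity
\[
e_\xi\,a=\cD\big(e_\xi\,\sym^{-1}a\big)-e_\xi\,\cD\big(\sym^{-1}a\big).
\]
It replaces an amplitude homogeneous in $\xi$ by two amplitudes whose degree is lower by one. After $\abs\beta+j+m+1$ iterations, all amplitudes have degree $-j-m-1$. Their integrals then converge absolutely in $C^j$, and Lemma \ref{lem:model}(2) gives the bounds. To get \eqref{eq:sob}, take $j=0$ and pair \eqref{eq:delta} with $\psi$.
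\end{proof}

\subsection{Decay along the fibers}
In this subsection $\sigma,\epsilon>0$ and $D=D_{\epsilon,u}$. Let $\mu=(1+\sigma^2\abs y^2)^{1/2}$. Applying \eqref{eq:y} to $\mu^j\phi$ and using \eqref{eq:comm}, we get
\[
\norm{\mu^{j+1}\phi}\le C_j\big(\norm{\mu^j\sigma D\phi}+\norm{\mu^j\phi}\big).
\]
This is legitimate whenever the right side is finite, since $\mu^j\phi$ then lies in the maximal domain of $D$. By induction, $\norm{\mu^j\phi}\le C_j\norm{(\sigma D+\ii)^j\phi}$ on the domain of $D^j$.

On $\{\abs w<\rho\}$ the weight $\mu$ is comparable to $1+\abs z$. So \eqref{eq:sob}, with $\beta=0$ and $w_0=0$, shows that for every $j$ there is an $l$ with
\[
\abs{\tilde\phi(0)}\le C(1+\abs z)^{-j}\,\norm{(\sigma D+\ii)^l\phi}.
\]
Let $\phi_i$ be an orthonormal eigenbasis of $D$, with eigenvalues $\lambda_i$. The rescaled kernel of $f(\sigma D)$ at $(0,0)$ is
\[
K_f(p;x_0,z)=\sum_if(\sigma\lambda_i)\,\tilde\phi_i(0)\,\tilde\phi_i(0)^* .
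\]
By the last estimate and Parseval's identity,
\begin{equation}\label{eq:decay}
\abs{K_f(p;x_0,z)}\le C(1+\abs z)^{-2j}\,\sup_\lambda\,(1+\lambda^2)^l\abs{f(\lambda)} .
\end{equation}
The substitution $y=z/\sigma$ gives
\begin{equation}\label{eq:trace}
\Tr\big(Qf(\sigma D)\big)=\hbar^{-n}\sigma^{-2k}\int_M\int_{E_{x_0}}\tr\big(Q(x_0)K_f(p;x_0,z)\big)\,dz\,dx_0 .
\end{equation}
Taking $2j>k$, $Q=1$ and $f(\lambda)=(1+\lambda^2)^{-l}$ proves part (1) of Theorem \ref{thm:exp}.

\subsection{Smooth dependence on the parameters}
Now let $p\in\Pi$ be arbitrary. The equation $\partial_t\psi=\ii\cD\psi$ is symmetric hyperbolic, and supports propagate at a speed bounded by the symbol; see \cite{Cher}. For a large constant $C$, put
\[
\Sigma_t=\big\{\abs X\le\rho+c_0\abs t,\quad\abs Y\le\rho+C(1+\abs z)(\abs t+t^2)\big\}.
\]
Assume $\abs{\hbar t}\le\rho/c_0$, so that this compact set lies in $\{\abs{\hbar X}\le2\rho\}$. Let $t'$ lie between $0$ and $t$. By Lemma \ref{lem:model}(3), the solution operator $U(t-t')$ is defined on sections $\psi$ supported in $\Sigma_{t'}$, and maps them to sections supported in $\Sigma_t$. It preserves $L^2$-norms and commutes with $\cD$. Hence \eqref{eq:sob} and Lemma \ref{lem:model}(2) give
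\begin{equation}\label{eq:wave}
\norm{U(t-t')\psi}_{C^j}\le C_j(1+\abs t+\abs z)^{L_j}\norm\psi_{C^{j+m+1}} .
\end{equation}

Write the even Schwartz function $f$ as $f(\lambda)=\int\hat f(t)e^{\ii t\lambda}dt$. Choose an even $\chi\in C_c^\infty(-\rho/c_0,\rho/c_0)$ equal to $1$ near $0$, and set
\[
\begin{gathered}
f_\hbar(\lambda)=\int\hat f(t)\chi(\hbar t)e^{\ii t\lambda}\,dt,\\
\kappa(p;x_0,z)=\Big(\int\hat f(t)\chi(\hbar t)\,U(t)\delta_0\,dt\Big)\Big|_{w=0}.
\end{gathered}
\]

\begin{lemma}\label{lem:smooth}
The matrix $\kappa$ is well defined and smooth in $p\in\Pi$. Each $\partial_p^\alpha\kappa$ is polynomially bounded in $z$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:delta}, with $\beta=0$, $w_0=0$ and $j$ large, and integrate by parts in $t$. This shows that the distribution in the definition of $\kappa$ is a continuous function, and that
\[
\kappa=\sum_r\int(\ii\partial_t)^r\big[\hat f(t)\chi(\hbar t)\big]\,\big(U(t)\varphi_r\big)(0)\,dt .
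\]
The first factor and its $p$-derivatives decrease rapidly in $t$, uniformly in $p$. To differentiate the second factor, use Duhamel's formula
\[
\partial_p\big(U(t)\varphi\big)=U(t)\,\partial_p\varphi+\ii\int_0^tU(t-t')(\partial_p\cD)\,U(t')\varphi\,dt' .
\]
By \eqref{eq:wave} and Lemma \ref{lem:model}(2), each $p$-derivative costs $m+2$ derivatives in $w$ and a factor polynomial in $(t,z)$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(2)]
For $\sigma,\epsilon>0$, the operator $U(t)$ is $e^{\ii t\sigma D_{\epsilon,u}}$ written in the variables $w$, so $\kappa=K_{f_\hbar}$. Since $\hat f$ and $\chi$ are even, Lemma \ref{lem:model}(1) gives
\begin{equation}\label{eq:parity}
\begin{split}
\kappa(-\sigma,\epsilon,u;x_0,-z)&=\kappa(\sigma,\epsilon,u;x_0,z),\\
\kappa(\sigma,-\epsilon,u;x_0,z)&=(-1)^{N_M}\kappa(\sigma,\epsilon,u;x_0,z)(-1)^{N_M}.
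\end{split}
\end{equation}
The functions $f_\hbar$ are bounded in the Schwartz space. So \eqref{eq:decay} shows that $\kappa$ decreases rapidly in $z$, uniformly for $\sigma,\epsilon>0$. By \eqref{eq:parity} and continuity, this holds uniformly on $\Pi$. Lemma \ref{lem:smooth} and the interpolation inequality
\[
\norm\kappa_{C^j(\Pi)}^2\le C_j\norm\kappa_{C^0(\Pi)}\norm\kappa_{C^{2j}(\Pi)}
\]
now show that every $\partial_p^\alpha\kappa$ decreases rapidly in $z$ as well. Therefore
\[
\Phi(p)=\int_M\int_{E_{x_0}}\tr\big((-1)^NQ(x_0)\,\kappa(p;x_0,z)\big)\,dz\,dx_0
\]
is smooth on $\Pi$. It is even in $\sigma$ and in $\epsilon$ by \eqref{eq:parity}, because $Q$ commutes with $(-1)^{N_M}$.

By \eqref{eq:trace}, $\Tr_s(Qf_\hbar(\sigma D_{\epsilon,u}))=\epsilon^{-n}\sigma^{-n-2k}\Phi(p)$. Finally, $f-f_\hbar=O(\hbar^\infty)$ in the Schwartz space, and $\sigma^{-1}\le\hbar^{-1}$. So by \eqref{eq:decay} and \eqref{eq:trace}, replacing $f_\hbar$ with $f$ changes the supertrace by $O(\hbar^\infty)$. This proves \eqref{eq:exp}.
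\end{proof}

\begin{thebibliography}{DLM}

\bibitem[BB]{BB} A.~Berthomieu and J.-M.~Bismut, \emph{Quillen metrics and higher analytic torsion forms}, J. Reine Angew. Math. \textbf{457} (1994), 85--184.

\bibitem[Bi]{Bi} J.-M.~Bismut, \emph{The Witten complex and the degenerate Morse inequalities}, J. Differential Geom. \textbf{23} (1986), 207--240.

\bibitem[Br]{Br} M.~Braverman, \emph{New proof of the Cheeger--M\"uller theorem}, Ann. Global Anal. Geom. \textbf{23} (2003), 77--92.

\bibitem[BF]{BF} M.~Braverman and M.~Farber, \emph{Novikov type inequalities for differential forms with non-isolated zeros}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 357--375.

\bibitem[BFK]{BFK} D.~Burghelea, L.~Friedlander and T.~Kappeler, \emph{Asymptotic expansion of the Witten deformation of the analytic torsion}, J. Funct. Anal. \textbf{137} (1996), 320--363.

\bibitem[Ch]{Che} J.~Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. \textbf{109} (1979), 259--322.

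\bibitem[CGT]{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[Chn]{Cher} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem[DL]{DL} X.~Dai and D.~Liu, \emph{Adiabatic limit and analytic torsion of vector bundles}, arXiv:2512.18602.

\bibitem[DLM]{DLM} X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem[DM]{DM} X.~Dai and R.~B.~Melrose, \emph{Adiabatic limit, heat kernel and analytic torsion}, in: Metric and Differential Geometry, Progr. Math. \textbf{297}, Birkh\"auser, 2012, 233--298.

\bibitem[DY]{DY} X.~Dai and J.~Yan, \emph{Witten deformation on non-compact manifolds: heat kernel expansion and local index theorem}, arXiv:2011.05468.

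\bibitem[Ka]{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[MQ]{MQ} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem[MW]{MW} V.~Mathai and S.~Wu, \emph{Analytic torsion of $\mathbb Z_2$-graded elliptic complexes}, arXiv:1001.3212.

\bibitem[Mi]{Mi} R.~Mickler, \emph{A Cheeger--M\"uller theorem for flat superconnections}, arXiv:2611.11773.

\bibitem[M\"u]{Mu} W.~M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem[RS]{RS} D.~B.~Ray and I.~M.~Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\end{thebibliography}

\end{document}
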